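\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\fmm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\jm}{\bar{\mathbf r}}
\newcommand{\Min}{M^{\mathrm{in}}}
\newcommand{\Mout}{M^{\mathrm{out}}}
\numberwithin{equation}{section}

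\title[On the complexity of distinction]{On the complexity of distinction by the Galois involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
For a quadratic extension $E/F$ of $p$-adic fields, one can read off from the Langlands parameter whether a generic, unitary or ladder representation of $\GL_N(E)$ is distinguished by $\GL_N(F)$. We prove that for general irreducible representations this question is coNP-hard, even for rigid representations lying in the images of both base change maps. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, distinction is not characterized by any efficiently verifiable symmetry or lifting property of the parameter. The proof rests on an exact criterion for the distinction of a family of Langlands quotients, and on the cluster structure of the Grothendieck ring.
\end{abstract}

\maketitle
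\tableofcontents

\section{Introduction}

Fix a $p$-adic field $F$ and a quadratic extension $E$ of it, with Galois involution $\tau$. A smooth complex representation of $\GL_N(E)$ is \emph{distinguished} if it carries a non-zero $\GL_N(F)$-invariant linear form. The irreducible distinguished representations are those which occur in the space of functions on $\GL_N(F)\backslash\GL_N(E)$, and they govern the poles of Asai $L$-functions.

Their classification is a long-standing problem. It is known for discrete series by Kable \cite{K}, for generic and for unitary representations by Matringe \cite{M1,M2}, for ladder representations by Gurevich \cite{G}, and for products of mutually unlinked ladders by Gurevich, Ma and Mitra \cite{GMM}. In each case the answer is a short condition on the Langlands parameter. In this article we show that, under standard assumptions of complexity theory, the general problem has no answer of this kind.

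\subsection{Conjectures}
Let $\omega$ be the quadratic character of $F^\times$ attached to $E$, and let $\chi$ be an extension of $\omega$ to $E^\times$. Write $\pi^*=(\pi^\tau)^\vee$.

\subsubsection{}
Two descriptions of the distinguished representations have been proposed. The first, attributed to Jacquet, starts from Flicker's theorem \cite{F} that an irreducible distinguished $\pi$ satisfies $\pi\cong\pi^*$. It predicts conversely that if $\pi\cong\pi^*$, then $\pi$ or $\chi\pi$ is distinguished. The second, due to Flicker and Rallis, predicts that the distinguished representations are the base change lifts from the quasi-split unitary group.

In \cite[Conjectures 1.2 and 1.4]{GMM} both predictions are formulated for \emph{rigid} representations, that is, those supported on one cuspidal line. It is shown there that the two are equivalent, that they hold for ladders, and that they fail in general.

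\subsubsection{}
Those counterexamples leave open whether the predictions can be repaired. One might add parity conditions on the multisegment of $\pi$ and on its Zelevinsky dual. One might look for a matching condition or a generic rank condition, of the kind that has been successful for the irreducibility of parabolic induction \cite{LM1,LM2,Dr}. Or one might ask for a lift of the parameter with some further structure. Each of these would give a test for distinction which is efficient, or at least efficiently verifiable.

\subsection{Main Results}
For $r\in\Z$ let $\rho_r=\chi|\cdot|_E^{r-1/2}$. All our representations are supported on the cuspidal line $\{\rho_r\}$. An irreducible one is then $L(\fmm)$ for a multisegment $\fmm$ of integers, which is the same datum as its Langlands parameter. As the input of an algorithm, $\fmm$ is a list of segments, with repetitions, whose endpoints are written in unary. In particular, a polynomial time algorithm may take a number of steps polynomial in $N$.

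\subsubsection{}
Our main result is the following.

\begin{theorem}[Theorem \ref{main}]\label{main_int}
For every $E/F$, it is coNP-hard to decide whether $L(\fmm)$ is distinguished. This remains so for the rigid representations which lie in the images of both the stable and the unstable base change maps.

It is also coNP-hard to decide, for a rigid $\pi=L(\fmm)$ with $\pi\cong\pi^*$, whether at least one of $\pi$ and $\chi\pi$ is distinguished.
\end{theorem}

Concretely, to an instance of the exact cover problem we attach, in polynomial time, an irreducible representation which is distinguished if and only if the instance has no solution. The theorem is unconditional. It has the following immediate consequences for the classification problem.

\begin{corollary}\label{cor_int}
Let $\mathcal D$ be the set of multisegments $\fmm$ for which $L(\fmm)$ is distinguished.
\begin{enumerate}
\item Unless $\mathrm P=\mathrm{NP}$, membership in $\mathcal D$ cannot be tested in polynomial time.
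\item Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, it cannot be tested in randomized polynomial time. In particular, it is not determined by the generic ranks of efficiently constructible matrices of linear forms.
\item Unless $\mathrm{NP}=\mathrm{coNP}$, it is not equivalent to the existence of an object of polynomial size (a lift of the parameter, a pairing of the segments, a factorization) with properties that can be checked in polynomial time.
\end{enumerate}
The same holds for the set of $\fmm$ such that $L(\fmm)$ or $\chi L(\fmm)$ is distinguished.
\end{corollary}

Thus none of the repairs above can succeed. The corollary does not exclude an algorithm of exponential running time, or a description of $\mathcal D$ by the absence of an obstruction.

\subsubsection{}
The first step in the proof is a complete solution of the distinction problem for one family of representations. Let $\cB$ be the set of irreducible representations whose cuspidal support consists of characters $\rho_r$ with $r\geq1$, and contains $\rho_1$ exactly twice. There is no further condition on the multisegment. For $B\in\cB$ let $\pi(B)$ be the Langlands quotient of $B\times B^*$.

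\begin{theorem}[Theorem \ref{crit}]\label{crit_int}
For $B\in\cB$, the representation $\pi(B)$ is distinguished if and only if $\rho_0\times B$ has length two.
\end{theorem}

\subsubsection{}
There is a simple rule for the irreducibility of the product of a character and an irreducible representation (see \cite{LM1}). The second step shows that length two behaves very differently.

\begin{theorem}[Theorem \ref{length}]\label{length_int}
It is coNP-hard to decide, for $B=L(\fmm)\in\cB$, whether $\rho_0\times B$ has length two.
\end{theorem}

Here we use the monoidal categorification of cluster algebras, a notion due to Hernandez and Leclerc \cite{HL}, in the form established by Kang, Kashiwara, Kim and Oh \cite{KKKO}, Kashiwara and Kim \cite{KK}, and Qin \cite{Q}. We encode the exact cover problem in an acyclic quiver, and find that quiver inside a seed of the Grothendieck ring.

The construction is guided by Nakajima's description of simple modules through generic representations of quivers \cite{N}, although the proof does not use it. The arguments with strings of monomials follow Frenkel and Mukhin \cite{FM}. The removal of crossings by mutations appears in the work of Fomin, Igusa and Lee \cite{FIL}, and our quiver is modelled on the problem of paths avoiding forbidden pairs \cite{GMO}. A precedent for a hardness theorem of this type is \cite{IMW}, on Kronecker coefficients.

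\subsection{Structure of the Paper}
Notation is fixed in \S\ref{s_not}. In \S\ref{s_prel} we recall the action of the Hecke algebra on Jacquet modules, and express the length of $\rho_0\times B$ through a nilpotent operator. Theorem \ref{crit_int} is proved in \S\ref{s_crit}. In \S\ref{s_cluster} we recall the cluster structure and construct the seeds that we need. Theorems \ref{length_int} and \ref{main_int} are proved in \S\ref{s_hard}.

\section{General notation}\label{s_not}

\subsubsection{}
Put $G_N=\GL_N(E)$ and let $T$ be its diagonal torus. Normalized parabolic induction is written $\Ind_L^M$, or $\times$. Its right adjoint, the Jacquet functor for the opposite parabolic subgroup, is written $\jm_L$. The \emph{degree} of a representation of $G_N$ is $N$. A \emph{constituent} is an irreducible subquotient.

\subsubsection{}
We refer to $\rho_r$ as the \emph{letter} $r$. We have $\rho_r^*=\rho_{1-r}$, and we put $r^*=1-r$. A representation is \emph{positive} if its cuspidal support consists of letters $r\geq1$, and \emph{negative} if it consists of letters $r\leq0$. The operation $*$ exchanges the two kinds.

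\subsubsection{}
For $a\leq b$, $L([a,b])$ is the irreducible quotient of $\rho_a\times\cdots\times\rho_b$, and $\fmm\mapsto L(\fmm)$ is the Langlands classification. By \cite[Theorem 7.1 and Proposition 8.4]{Z}, $L(\fmm+\fmm')$ is a constituent of $L(\fmm)\times L(\fmm')$, and for every other constituent the sum of the squares of the lengths of the segments is strictly larger. If $B=L(\fmm)$ is positive, then $B^*=L(\fmm^*)$, where $[a,b]^*=[b^*,a^*]$, and the Langlands quotient of $B\times B^*$ is $L(\fmm+\fmm^*)$.

\section{Preliminaries on Jacquet modules}\label{s_prel}

\subsection{Words}
A \emph{word} is a sequence $\bi=(i_1,\dots,i_N)$ of letters, viewed as a character of $T$. Its \emph{pattern} is the subsequence formed by the letters $0$ and $1$. We put $\bi^*=(i_N^*,\dots,i_1^*)$.

\subsubsection{}
Let $X$ be a representation of $G_N$ of finite length. Write $X_\bi$ for the generalized $\bi$-eigenspace of $\jm_T(X)$, and call $\bi$ a \emph{word of $X$} if $X_\bi\neq0$. The words of a product are the shuffles of the words of its factors. The only word of $L([a,b])$ is $(a,\dots,b)$, and the only word of $L([a]+\dots+[b])$ is $(b,\dots,a)$.

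Let $\xi_k$ be the logarithm of the unipotent part of the action on $X_\bi$ of a uniformizer in the $k$-th coordinate. The $\xi_k$ are commuting nilpotent operators. We think of $\xi_k$ as attached to the $k$-th letter of the word.

\subsubsection{}
After a twist by $\chi^{-1}$, the space $\jm_T(X)$ is the module over the Iwahori--Hecke algebra which corresponds to $X$. So we may speak of the subrepresentation generated by a subspace of $X_\bi$. By \cite{BK,R}, it is also a module over the quiver Hecke algebra of type $A$, compatibly with induction. We use the following standard facts.

If $i_k\neq i_{k+1}$, there is an intertwining operator $\psi_k:X_\bi\to X_{s_k\bi}$, natural in $X$, which exchanges $\xi_k$ and $\xi_{k+1}$ and commutes with the other $\xi_l$. The operator $\psi_k^2$ is a unit if $|i_k-i_{k+1}|>1$, and is a unit times $\xi_k-\xi_{k+1}$ if $|i_k-i_{k+1}|=1$. Here a \emph{unit} is an invertible power series in the $\xi_l$.

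A symmetric polynomial in the operators attached to all the occurrences of one letter is central. If it has no constant term, it acts by zero when $X$ is irreducible.

\subsection{Products of positive and negative representations}
Let $B$ and $C$ be irreducible, one positive and the other negative, and put $\Pi=B\times C$. A word $\sigma$ of $\Pi$ is, in a unique way, a shuffle of a word $\bi$ of $B$ and a word $\bj$ of $C$. An \emph{inversion} of $\sigma$ is a pair of an occurrence of $0$ and an occurrence of $1$ whose order in $\sigma$ differs from their order in the concatenation $\bi\bj$. Let $\psi_\sigma$ be the product of the $\psi_k$ along a reduced expression of the shuffle.

\begin{lemma}\label{unmixed}
The map $\psi_\sigma:B_\bi\otimes C_\bj\to\Pi_\sigma$ is bijective. Use it to identify the two spaces.
\begin{enumerate}
\item If $\sigma'$ is obtained from $\sigma$ by moving letters of $\bj$ further to the left, then the product of the $\psi_k$ which leads from $\Pi_{\sigma'}$ back to $\Pi_\sigma$ is a unit times $\prod(\xi_a-\xi_b)$. The product is over the inversions $(a,b)$ of $\sigma'$ which are not inversions of $\sigma$.
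\item $\Pi$ has a unique maximal subrepresentation $\cK$, and $\cK_\sigma$ is the kernel of $\prod(\xi_a-\xi_b)$, the product being over the inversions of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the quiver Hecke algebra and $R'$ the parabolic subalgebra, with identity element $e$. The $R'$-modules $Re$ and $eR$ are free, on the elements $\psi_w$ and $\psi_{w^{-1}}$ respectively, where $w$ runs over the shuffle permutations \cite[\S2.6]{KL}. Since $\sigma$ determines $w$, the first assertion follows. Part (1) follows from the formula for $\psi_k^2$.

The irreducible $R'$-module $e\Pi=B\otimes C$ generates $\Pi$. So a subrepresentation is proper exactly when it meets $e\Pi$ trivially. The one generated by $v\in\Pi_\sigma$ meets $e\Pi$ in $R'\psi_{w^{-1}}v$. Thus (2) follows from (1).
\end{proof}

\subsubsection{}\label{one1}
Let $A$ be irreducible and positive, with a single letter $1$. The operator attached to this letter is zero. By Lemma \ref{unmixed}(2), in the Grothendieck group
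\[
\rho_0\times A=A^{10}+A^{01},
\]
where all the words of $A^{10}$ have pattern $10$, and all those of $A^{01}$ have pattern $01$.

\subsubsection{}
Now let $B\in\cB$. On each $B_\bi$, let $\xi$ be the operator attached to the second letter $1$. Then the operator attached to the first one is $-\xi$, and $\xi^2=0$.

\begin{definition}
We call $B\in\cB$ \emph{exact} if $\ker\xi=\im\xi$ on every $B_\bi$.
\end{definition}

\begin{proposition}\label{two}
Let $B\in\cB$. A composition series of $\rho_0\times B$ has a factor $B^+$ with a word of pattern $110$, and a different factor $B^-$ with a word of pattern $011$. All the words of the remaining factors have pattern $101$. The length of $\rho_0\times B$ is two if and only if $B$ is exact.
\end{proposition}

\begin{proof}
Let $B^+$ and $B^-$ be the irreducible quotients of $B\times\rho_0$ and $\rho_0\times B$. These two products have the same composition factors. Let $\sigma$ be a shuffle of $\bi$ and $(0)$, let $d=\dim B_\bi$, and let $r$ be the rank of $\xi$ on $B_\bi$. According as $\sigma$ has pattern $110$, $101$ or $011$, Lemma \ref{unmixed} gives $\dim B^+_\sigma=d,r,0$ and $\dim B^-_\sigma=0,r,d$. The remaining factors therefore contribute $0$, $d-2r$, $0$.
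\end{proof}

\section{A criterion for distinction}\label{s_crit}

In this section we prove the following.

\begin{theorem}\label{crit}
For $B\in\cB$ the following are equivalent:
\begin{enumerate}
\item $\pi(B)$ is distinguished;
\item $B$ is exact;
\item $\rho_0\times B$ has length two.
\end{enumerate}
\end{theorem}

By Proposition \ref{two}, only the equivalence of (1) and (2) remains. Let $a$ be the degree of $B$, let $N=2a$ and $\Pi=B\times B^*$, and write $\pi(B)=\Pi/\cK$.

\subsection{Restriction to the open orbit}

\subsubsection{}
Let $w$ be the antidiagonal permutation matrix and $\theta(g)=w\tau(g)w$. The fixed group $H$ of $\theta$ is conjugate to $\GL_N(F)$, and we use it in place of the latter. A standard Levi subgroup is $\theta$-stable when its sequence of block sizes is symmetric.

Let $L\subset M$ be two such subgroups, and let $V$ be a representation of $L$. The $M^\theta$-orbit of the base point of the corresponding flag variety of $M$ is open, with stabilizer $L^\theta$. Restricting linear forms to the sections supported on this orbit gives a map
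\[
\res:\Hom_{M^\theta}(\Ind_L^MV,\bC)\to\Hom_{L^\theta}(V,\bC).
\]

\begin{lemma}\label{open}
The map $\res$ is bijective in the following cases.
\begin{enumerate}
\item $M=G_N$, $L=G_a\times G_a$, and $V=V_1\otimes V_2$ has finite length, with $V_1$ positive or negative.
\item $L=T$, $V$ is finite-dimensional with a single generalized eigencharacter $\bi=\bi^*$, and the only non-trivial block of $M$ is a $G_2$ in the positions $(a,a+1)$.
\item $L$ and $V$ are as in (2), the only non-trivial blocks of $M$ are two copies of $G_2$ in the positions $(k,k+1)$ and $(N-k,N+1-k)$ with $k<a$, and $i_k\neq i_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the long exact sequence, it suffices to show that the sections over each non-open orbit have no $M^\theta$-homology (cf.\ \cite{BD}). We use Shapiro's lemma, and the fact that the homology of a group vanishes if it has a central element $\gamma$ for which $\gamma-1$ acts invertibly.

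In case (1) the orbit of an $a$-dimensional subspace $W$ is determined by the dimension $d$ of the intersection of $W$ with its Galois conjugate. It is open for $d=0$. The homology in question is that of $\GL_d(F)\times G_{a-d}\times\GL_d(F)$ with values in a normalized Jacquet module of $V$. No modulus character intervenes, because the pair is a Galois pair \cite{JLR,O}. Let $d>0$, and let $\gamma$ be a uniformizer of $F$ in the centre of the factor $\GL_d(F)$ that acts on the Jacquet module of $V_1$. The exponents of $V_1$ all have the same sign, so no eigenvalue of $\gamma$ has absolute value one.

The same argument with $a=1$ gives (2). In case (3) the only non-open orbit is the closed orbit of $G_2$ on $\mathbb P^1\times\mathbb P^1$. The two coordinates of the torus in its stabilizer act with the non-trivial generalized eigencharacters $|\cdot|_E^{\pm(i_k-i_{k+1})}$.
\end{proof}

In particular, $\Hom_H(\Pi,\bC)$ is spanned by the form $\ell$ for which $\res(\ell)$ is the canonical pairing of $B$ and $B^*$. The representation $\pi(B)$ is distinguished if and only if $\ell$ vanishes on $\cK$.

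\subsection{Exactness implies distinction}

\begin{lemma}\label{vanish}
If $\sigma$ has at least two inversions, then $\ell$ vanishes on the subrepresentation of $\Pi$ generated by $\Pi_\sigma$.
\end{lemma}

\begin{proof}
The assumption says that the pattern of $\sigma$ is neither $1100$ nor $1010$. Embed $B$ in a principal series $P=\rho_{j_1}\times\cdots\times\rho_{j_a}$, and let $s,t$ be the two indices with $j_s=j_t=1$. Choose non-zero integers $c_1,\dots,c_a$ with $c_s=-c_t$ and with no other coincidence among the $|c_k|$. For $z\in\bC^\times$ put
\[
\eta_k=\rho_{j_k}z^{c_k\mathrm{val}},\qquad P_z=\eta_1\times\cdots\times\eta_a .
\]
The proof of Lemma \ref{open}(1) applies to this family over the ring $\bC[z^{\pm1},1/h]$. Here $h$ is the product of the elements $\lambda-1$, with $\lambda$ running over the eigenvalues that occur in that proof, so that $h(1)\neq0$. We obtain $H$-invariant forms $\ell_z$ on $P_z\times P_z^*$, holomorphic near $z=1$, such that $\res(\ell_z)$ is the canonical pairing.

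Let $z$ be generic. Then $P_z$ is irreducible, so $\ell_z$ spans the space of invariant forms. The only linked pairs among the $\eta_k$ and $\eta_k^*$ are $(\eta_s,\eta_t^*)$ and $(\eta_t,\eta_s^*)$. Let $Z$ be the product of the one-dimensional quotient of $\eta_s\times\eta_t^*$ and of the $\eta_k$ with $k\neq s,t$. Then $Z\times Z^*$ is a quotient of $P_z\times P_z^*$. It is distinguished by \cite[Theorem 2.8]{BD}, so $\ell_z$ factors through it. In every eigencharacter of $\jm_T(Z\times Z^*)$, $\eta_s$ precedes $\eta_t^*$ and $\eta_t$ precedes $\eta_s^*$. Such an eigencharacter specializes at $z=1$ to a word of pattern $1100$ or $1010$.

Realize the Hecke modules of the $P_z\times P_z^*$ on a fixed finite-dimensional space of Iwahori vectors. Let $e_\sigma(z)$ be the spectral projection for the eigencharacters which specialize to $\sigma$. It is holomorphic near $1$. We have just seen that $\ell_z(g\,e_\sigma(z)v)=0$ for all $g\in G_N$, all $v$ and generic $z$. Hence this holds at $z=1$.

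Finally, $B\times P^*$ is a subrepresentation of $P\times P^*$ and has $\Pi$ as a quotient. By Lemma \ref{open}(1), the restriction of $\ell_1$ to it is the pullback of $\ell$. As $(B\times P^*)_\sigma$ maps onto $\Pi_\sigma$, the lemma follows.
\end{proof}

\subsubsection{}
On each weight space of $B^*$, let $\xi'$ be the operator attached to the first letter $0$. Casselman's pairing between $B_\bi$ and $B^*_{\bi^*}$ is perfect, and makes $\xi'$ adjoint to $-\xi$.

Suppose that $B$ is exact. Then also $\ker\xi'=\im\xi'$. So every $B_\bi\otimes B^*_\bj$ is a free module over $\bC[\xi,\xi']/(\xi^2,\xi'^2)$. In this ring the annihilator of $\xi-\xi'$ is generated by $\xi+\xi'$. Therefore
\begin{equation}\label{kerim}
\ker(\xi-\xi')=\im(\xi+\xi')\quad\text{on }B_\bi\otimes B_\bj^*.
\end{equation}

Let $\cK'$ be generated by the $\Pi_\sigma$ for which $\sigma$ has at least two inversions. We check that $\cK_\sigma\subset\cK'_\sigma$ for the other words $\sigma$ as well. If $\sigma$ has no inversion, then $\cK_\sigma=0$. If it has one, its pattern is $1010$, and $\cK_\sigma=\ker(\xi-\xi')$ by Lemma \ref{unmixed}(2). Move the first $0$, with the negative letters before it, to the left of the first $1$. This adds exactly one inversion, and Lemma \ref{unmixed}(1) gives $\cK'_\sigma\supset\im(\xi+\xi')$. By \eqref{kerim} we get $\cK\subset\cK'$. By Lemma \ref{vanish}, $\pi(B)$ is distinguished.

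\subsection{Distinction implies exactness}

\subsubsection{}
For a representation $X$ of $M$ and $\lambda\in\Hom_{M^\theta}(X,\bC)$, pull $\lambda$ back along the adjunction map $\Ind_L^M\jm_L(X)\to X$ and apply $\res$. The result is an $L^\theta$-invariant form $\lambda_L$ on $\jm_L(X)$. This is the constant term of $\lambda$ (cf.\ \cite{KT,La}). It is natural in $X$. It is transitive in $L$, by induction in stages. For $X=\Ind_L^MV$, its restriction to $V$ is $\res(\lambda)$.

By second adjointness, the constant term of the canonical pairing of $B$ and $B^*$ is Casselman's pairing. Hence $\ell_T$ restricts to a perfect pairing on $\Pi_{\bi\bi^*}=B_\bi\otimes B^*_{\bi^*}$.

\subsubsection{}
We transport this pairing to other words $\sigma=\sigma^*$ by two kinds of \emph{moves}. The first exchanges the positions $a$ and $a+1$, when $\sigma_a\geq1$. The second exchanges the positions $k,k+1$ and also $N-k,N+1-k$, when $k<a$ and $|\sigma_k-\sigma_{k+1}|>1$.

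\begin{lemma}\label{move}
Let $\sigma'$ be obtained from $\sigma$ by a move, and let $\psi:\Pi_\sigma\to\Pi_{\sigma'}$ be the corresponding product of one or two $\psi_k$. There is a unit $u$ such that $\ell_T(\psi v)=\ell_T(uv)$ for all $v\in\Pi_\sigma$.
\end{lemma}

\begin{proof}
Let $M$ be the Levi subgroup in Lemma \ref{open}(2) or (3) which corresponds to the move. Let $V$ be a finite-dimensional module over $\bC[[\xi_1,\dots,\xi_N]]$, viewed as a representation of $T$ with generalized eigencharacter $\sigma$. By Lemma \ref{open}, each element of $\Hom_{T^\theta}(V,\bC)$ is $\lambda_T|_V$ for a unique invariant form $\lambda$ on $\Ind_T^MV$. The rule $\lambda_T|_V\mapsto(\lambda_T\circ\psi)|_V$ is then an endomorphism of the functor
\[
V\mapsto\Hom_{T^\theta}(V,\bC)=\Big(V\Big/\sum_k(\xi_k+\xi_{N+1-k})V\Big)^\vee .
\]
By Yoneda's lemma it is multiplication by a power series $u$. Taking $V=\Pi_\sigma$, and for $\lambda$ the pullback of $\ell_M$, we get the required identity.

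To see that $u(0)\neq0$, take $V$ one-dimensional and $\lambda\neq0$. Let $X'$ be the subrepresentation of $\Ind_T^MV$ generated by $\psi V$. We claim that $\lambda|_{X'}\neq0$. This is clear when $\Ind_T^MV$ is irreducible. The only other case is the first move with $\sigma_a=1$. There $X'$ comes from the Steinberg subrepresentation of $\rho_1\times\rho_0$. The quotient is $\chi\circ\det$, which is non-trivial on $\GL_2(F)$, and the claim follows. Now $X'$ is a quotient of $\Ind_T^M\sigma'$. By Lemma \ref{open} for $\sigma'$, the form $\lambda_T$ is non-zero on $\psi V$.
\end{proof}

\subsubsection{}
Suppose that $B$ is not exact, and choose $b\in B_\bi$ with $\xi b=0$ and $b\notin\im\xi$. Write $\bi=(\mathbf u,1,\mathbf v)$, where all the letters of $\mathbf v$ are at least $2$. Start from
\[
\bi\bi^*=(\mathbf u,1,\mathbf v,\mathbf v^*,0,\mathbf u^*).
\]
Take the letters $v$ of $\mathbf v$ in turn, from last to first. Exchange $v$ and $v^*$ by the first move. Then, by moves of the second kind, carry $v^*$ to the left until it has passed the displayed $1$. After all the letters of $\mathbf v$ have been treated, exchange the middle letters $1$ and $0$. We arrive at the shuffle
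\[
\sigma=(\mathbf u,\mathbf v^*,0,1,\mathbf v,\mathbf u^*),
\]
and the product of the operators $\psi$ is $\psi_\sigma$. By Lemma \ref{move}, the formula $\beta(b_1,b_2)=\ell_T(\psi_\sigma(b_1\otimes b_2))$ defines a perfect pairing of $B_\bi$ and $B^*_{\bi^*}$, for which $\xi'$ is adjoint to $-\xi$.

Choose $b'$ with $\beta(\im\xi,b')=0$ and $\beta(b,b')\neq0$. Then $\xi'b'=0$, so $\xi-\xi'$ kills $b\otimes b'$. The pattern of $\sigma$ is $1010$, so $\psi_\sigma(b\otimes b')\in\cK_\sigma$ by Lemma \ref{unmixed}(2). Since $\ell_T$ is non-zero on this vector, $\ell$ does not vanish on $\cK$. This completes the proof of Theorem \ref{crit}.\qed

\begin{remark}
The representation $B=\rho_1\times\rho_1$ is exact. The representation $B=\rho_1\times L([1,2])$ is not, because $B_{(1,2,1)}$ is one-dimensional. So in the second case $\pi(B)$ is a representation of $G_6$ which is not distinguished, although its parameter has the form $\phi\oplus\phi^*$.
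\end{remark}

\section{The cluster structure on the Grothendieck ring}\label{s_cluster}

\subsection{Seeds}
Let $\cR$ be the Grothendieck ring of the representations supported on the letters $0,\dots,n$. We identify a representation with its class in $\cR$.

\subsubsection{}
The ring $\cR$ is the coordinate ring of a maximal unipotent subgroup of $\GL_{n+2}$. It is a cluster algebra, with the following initial seed of minors (see \cite{GLS,KKKO}). The vertices are the pairs $(p,q)$ of positive integers with $p+q\leq n+2$. Those with $p+q=n+2$ are frozen. The arrows go from $v$ to $v+a_1$, $v+a_2$ and $v+a_3$, where
\[
a_1=(-1,0),\qquad a_2=(0,1),\qquad a_3=(1,-1).
\]
The variable at $v=(p,q)$ is $X_v=L(\fmm_v)$, where $\fmm_v$ consists of the $p$ segments of length $q$ which end at $n,n-1,\dots,n-p+1$.

By a \emph{seed} we mean one obtained from this seed by mutations. Recall that mutation at a non-frozen vertex $w$ adds an arrow $u\to v$ for each path $u\to w\to v$, reverses the arrows at $w$, cancels $2$-cycles, and replaces $X_w$ by
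\[
X'_w=\frac{\Min_w+\Mout_w}{X_w},\qquad\text{where}\quad \Min_w=\prod_{u\to w}X_u,\quad\Mout_w=\prod_{w\to u}X_u .
\]
Arrows are always counted with multiplicity. Put $Y_w=\Mout_w/\Min_w$. The $Y_w$ are multiplicatively independent.

\begin{theorem}[{\cite{KKKO}, \cite[\S3]{KK}; see also \cite{Q}}]\label{cat}
The following hold in every seed.
\begin{enumerate}
\item Each monomial in the $X_v$ is the class of an irreducible representation. Each element of $\cR$ is a Laurent polynomial in the $X_v$, with only non-frozen variables in the denominator.
\item The class of an irreducible representation $D$ is $X^g$ times a polynomial in the $Y_w$ with non-negative coefficients and constant term $1$. The vector $g$, called the $g$-vector of $D$, determines $D$.
\item Under mutation at $w$, the $g$-vector of $D$ changes by $g'_w=-g_w$ and $g'_v=g_v+r_vg_w$ for $v\neq w$. Here $r_v$ is the number of arrows $w\to v$ if $g_w\geq0$, and the number of arrows $v\to w$ if $g_w\leq0$.
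\end{enumerate}
\end{theorem}

We say that a Laurent monomial \emph{occurs} in a representation if its coefficient is non-zero. By (2) there is no cancellation between constituents.

\subsubsection{}\label{gtom}
If $g$ is the $g$-vector of $L(\fmm)$ in the initial seed, then $\fmm=\sum g_v\fmm_v$. Indeed, choose a monomial $X^c$ such that $X^cL(\fmm)$ is a polynomial. The constituents of this product are the representations $X^b=L(\sum b_v\fmm_v)$ which occur in it. Multiplication by any $Y_w$ increases the sum of the squares of the lengths by $2$. So the constituent for which this sum is least is $X^{c+g}$, and it is also $L(\fmm+\sum c_v\fmm_v)$.

\begin{lemma}\label{string}
Let $\mu$ be a monomial which occurs in an irreducible $D$, and in which $X_w$ has exponent $-d<0$. Then $\mu Y_w$ or $\mu Y_w^{-1}$ occurs in $D$. If $\mu Y_w^{-1}$ does not occur, then $\mu Y_w^j$ occurs for $0\leq j\leq d$.
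\end{lemma}

\begin{proof}
Expand $D$ in the seed mutated at $w$. The part of $D$ of degree $-d$ in $X_w$ is its part of degree $d$ in $X'_w$. It is therefore $(1+Y_w)^d$ times a Laurent polynomial with non-negative coefficients.
\end{proof}

\subsection{Representations attached to a subquiver}
Fix a seed, and a full subquiver $Q$ on a set of non-frozen vertices. Let $\one_w$, $w\in Q$, be the standard basis of $\Z^Q$. For $\alpha\in\Z_{\geq0}^Q$ and $S\in\Z^Q$ put
\[
\mu_\alpha(S)=\prod_{w\in Q}(\Min_w/X_w)^{\alpha_w}\,Y_w^{S_w}.
\]
The exponent of $X_w$ in $\mu_\alpha(S)$, for $w\in Q$, is
\begin{equation}\label{expo}
\epsilon_w(S)=-\alpha_w+\sum_{u\to w}S_u+\sum_{w\to u}(\alpha_u-S_u),
\end{equation}
the sums being over the arrows of $Q$.

We have $\prod(X'_w)^{\alpha_w}=\mu_\alpha(0)\prod(1+Y_w)^{\alpha_w}$. Let $B(\alpha)$ be the constituent of this product in which $\mu_\alpha(0)$ occurs. It is the irreducible representation whose $g$-vector is the exponent of $\mu_\alpha(0)$. Its monomials are the $\mu_\alpha(S)$ with $S$ in a certain set $\cS(\alpha)$ of vectors satisfying $0\leq S\leq\alpha$.

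\begin{lemma}\label{support}
\begin{enumerate}
\item $B(\alpha+\beta)$ is a constituent of $B(\alpha)\times B(\beta)$. In particular, $\cS(\alpha+\beta)\subset\cS(\alpha)+\cS(\beta)$.
\item Let $S\in\cS(\alpha)$. If $Q$ has exactly one arrow $y\to z$, and $\alpha_y=\alpha_z$, then $S_y\leq S_z$.
\item Let $S\in\cS(\alpha)$. If $Q$ has exactly two arrows $y\to z$, and $(\alpha_y,\alpha_z)$ is $(2,1)$ or $(1,2)$, then $S_y=0$ or $S_z=\alpha_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constituent of $B(\alpha)\times B(\beta)$ in which $\mu_{\alpha+\beta}(0)$ occurs has the $g$-vector of $B(\alpha+\beta)$. This gives (1).

Suppose that there are $r\geq1$ arrows $y\to z$. After mutation at $y$, the two exchange monomials at $z$ are $\Min_z(\Min_y/X_y)^r$ and $\Mout_z(X'_y)^r$, each divided by a common monomial in the variables at the other vertices. So the sum of these two expressions, divided by $X_z$, is a monomial in the seed obtained by mutating at $y$ and then at $z$. It is thus irreducible. Comparing $g$-vectors gives the first of the formulas
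\begin{align*}
B(r\one_y+\one_z)&=\mu_{r\one_y+\one_z}(0)\,\big(1+Y_z(1+Y_y)^r\big),\\
B(\one_y+r\one_z)&=\mu_{\one_y+r\one_z}(0)\,\big((1+Y_z)^r+Y_yY_z^r\big).
\end{align*}
The second follows in the same way, by mutating first at $z$. Parts (2) and (3) follow from these formulas and (1).
\end{proof}

\subsection{Realization of acyclic quivers}

\begin{definition}
Let $Q$ be a quiver with a sink $\kappa$. A seed \emph{realizes} $(Q,\kappa)$ if it is obtained by mutations at vertices with $p+q<n$, and contains $Q$ as a full subquiver, with $\kappa$ on the line $p+q=n$ and the other vertices in the region $p+q<n$.
\end{definition}

\begin{proposition}\label{embed}
Fix a constant $b$. Let $Q$ be a connected acyclic quiver with at least two vertices, in which all valences and all lengths of directed paths are at most $b$. Let $\kappa$ be a sink. In time polynomial in $|Q|$ one can find $n$ and a sequence of mutations leading to a seed which realizes $(Q,\kappa)$. The numbers of arrows and the degrees of the variables in all the seeds along the way are bounded by a polynomial in $|Q|$.
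\end{proposition}

\begin{proof}
A \emph{height function} on a quiver is an integer function on the vertices which increases by one along each arrow. Below, ``bounded'' means bounded in terms of $b$.

\subsubsection{}
We first lower the valences. Attach to each vertex $w$ of $Q$ a directed binary tree leaving $w$, with one leaf for each arrow out of $w$, and a directed binary tree entering $w$, with one leaf for each arrow into $w$. Each non-empty tree is joined to $w$ by a single arrow, and all the leaves have the same bounded depth. For each arrow of $Q$, join the two corresponding leaves by a directed path. Give $w$ a height equal to a large constant times the length of the longest path of $Q$ ending at $w$, and choose the lengths of the joining paths accordingly.

We get a quiver $G$ with valences at most three and a bounded height function. The vertex $\kappa$ has valence one. Let $\widetilde Q$ be obtained from $G$ by subdividing every arrow, except the one at $\kappa$, into seven arrows. It has a bounded height function $h$ with $h(\kappa)=1$. The arrows of $Q$ correspond to the directed paths of $\widetilde Q$ which have their ends, and no other vertex, in $Q$.

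Let $h_0\in\{0,1\}$ be the residue of $h$ modulo $2$. Let $\widetilde Q_0$ be the graph of $\widetilde Q$, oriented so that $h_0$ is a height function. Each vertex of $\widetilde Q_0$ is a source or a sink, and $\kappa$ is a sink.

\subsubsection{}
Next we draw $\widetilde Q_0$ in the lattice $\Z^2$, with each arrow a straight segment pointing in one of the directions $a_1,a_2,a_3$. The graph $G$ is bipartite. By K\H onig's theorem it has a proper edge colouring by $c\in\Z/3$, and we may give the edge at $\kappa$ the colour $2$.

Place the vertices of $G$ other than $\kappa$ in a box of size $R$ around the origin. Draw an edge of colour $c$, from its end with $h_0=0$ to its end with $h_0=1$, as a broken line of seven segments, travelling successively in the directions
\[
a_c,\quad -a_{c+2},\quad a_{c+1},\quad -a_c,\quad a_{c+2},\quad -a_{c+1},\quad a_c .
\]
The corners are alternately sinks and sources, as required. With lengths $\Lambda,2\Lambda,\dots,2\Lambda,\Lambda$ this broken line closes up to a hexagon. If $\Lambda$ is a large enough multiple of $R$, the lengths stay positive when the two ends are moved within the box and the five middle lines are translated by at most $R$.

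We take $R$ polynomially large and choose the vertices, and then the middle lines, one at a time. Each choice has to avoid only polynomially many lines or values in order to ensure the following. Among the middle lines and the three lattice lines through each vertex, no two coincide, and no three are concurrent except at a vertex of $G$. Lastly, draw the edge at $\kappa$ as a single segment in the direction $a_2$. Make it so long that $\kappa$ lies on none of the other lines, and that $p+q$ is larger at $\kappa$ than anywhere else in the drawing.

All corners and crossings are lattice points, because any two of the $a_c$ form a basis. Dilate the drawing by $3$, translate it into the region $p,q\geq1$, and let $n$ be the value of $p+q$ at $\kappa$.

\subsubsection{}
Consider the full subquiver of the initial seed on the lattice points of the drawing. After the dilation, its only arrows are those along the segments, and two more at each crossing. If segments in the directions $a$ and $a'$ cross at $o$, these are $o+a\to o-a'$ and $o+a'\to o-a$. We now mutate in four stages. To \emph{discard} a vertex means to remove it from the subquiver under consideration.

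(i) Mutate at each crossing $o$, and discard it. This cancels the two extra arrows, and creates $o-a\to o+a$ and $o-a'\to o+a'$. What remains is a subdivision of $\widetilde Q_0$.

(ii) Mutate along the interior of each subdivided arrow, in order, and discard these vertices. What remains is $\widetilde Q_0$.

(iii) Mutation at a source or a sink of the subquiver reverses the arrows at this vertex and has no other effect on the subquiver. It changes the height of the vertex by $2$ or $-2$. We pass from $h_0$ to $\max(h_0,h)$ as follows. Among the vertices which are still below their target height, those of least height are pairwise non-adjacent sources. Mutate at all of them, and repeat. Then pass from $\max(h_0,h)$ to $h$ in the same way, using sinks. This takes a bounded number of repetitions, does not mutate $\kappa$, and produces $\widetilde Q$.

(iv) Mutate at the vertices outside $Q$, one height at a time, and discard them. All arrows increase $h$, so there is no cancellation, and vertices of the same height stay non-adjacent. Each mutation replaces the paths through a vertex by arrows. What remains is $Q$.

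\subsubsection{}
It remains to bound the growth. The whole sequence consists of a bounded number of \emph{rounds}. In one round we mutate, in order, along each of a family of full directed paths $w_1\to\cdots\to w_l$, possibly with $l=1$, with no arrows between different paths.

Suppose that all multiplicities of arrows are at most $\beta$ before a round. When $w_j$ is mutated, its neighbours on the paths are among $w_{j\pm1}$, and they are joined to $w_j$ by single arrows leaving $w_j$. So the mutation adds the arrows $v\to w_j$ to those from $v$ to $w_{j\pm1}$. By induction, each $v$ is joined to $w_j$ by at most $j\beta$ arrows at that moment. The mutation therefore changes each multiplicity by at most $(l\beta)^2$. Moreover, $\Min_{w_j}$ involves only variables which are not mutated in this round, and its degree bounds that of $X'_{w_j}$. So the multiplicities and the degrees after a round are polynomially bounded in terms of $n$ and those before it. The initial degrees are the numbers $pq$, and the proposition follows.
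\end{proof}

\subsection{Multiplication by $\rho_0$}

\subsubsection{}
Name the initial variables on the three outer lines by
\[
d_l=X_{(l,n-l)},\qquad c_l=X_{(l,n+1-l)},\qquad f_l=X_{(l,n+2-l)},
\]
with $d_0=d_n=c_0=c_{n+1}=1$. The letter $0$ appears only in the frozen variables $f_l$. The letter $1$ appears once in each of $c_1,\dots,c_n$, and in no variable with $p+q\leq n$. The word of $f_1$ is $(0,1,\dots,n)$, and that of $f_{n+1}$ is $(n,\dots,1,0)$.

Mutating the initial seed successively at $c_1,\dots,c_n$ gives variables $c'_l$ with
\[
c_lc'_l=f_{l+1}d_l+c'_{l-1}c_{l+1},\qquad c'_0=f_1 .
\]
Comparing cuspidal supports in the last relation gives $c'_n=\rho_0$. Dividing the relations by $c_lc_{l+1}$ and summing, we find
\begin{equation}\label{rho}
\rho_0=T_0+\dots+T_n,\qquad T_l=\frac{f_{l+1}d_l}{c_lc_{l+1}}.
\end{equation}
In the initial seed we also have $Y_{c_l}=T_{l-1}/T_l$.

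\subsubsection{}\label{setup}
Now fix a seed which realizes $(Q,\kappa)$, and let $X_\kappa=d_i$. No mutation has taken place at a neighbour of any $c_l$ or $f_l$. So \eqref{rho} and the formula for $Y_{c_l}$ hold in this seed. The monomial $\mu_\alpha(S)$ involves no $f_l$, and it involves the $c_l$ exactly through the factor
\[
c_i^{S_\kappa}\,c_{i+1}^{\alpha_\kappa-S_\kappa}.
\]
Hence $B(\alpha)$ is positive, and contains the letter $1$ exactly $\alpha_\kappa$ times. The monomials of $\rho_0\times B(\alpha)$ are the $T_l\mu_\alpha(S)$ with $S\in\cS(\alpha)$, and each of them determines $l$ and $S$.

\begin{lemma}\label{ends}
Suppose that $T_l\mu_\alpha(S)$ occurs in a constituent $D$ of $\rho_0\times B(\alpha)$.
\begin{enumerate}
\item If $l<i$, or if $l=i$ and $S_\kappa=0$, then some word of $D$ begins with $0$.
\item If $l>i$, or if $l=i$ and $S_\kappa=\alpha_\kappa$, then some word of $D$ ends with $0$.
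\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), if $l>0$, then $c_l$ has exponent $-1$ in $T_l\mu_\alpha(S)$. Multiplying this monomial by $Y_{c_l}^{-1}$ would put $f_l$ in the denominator. So $T_{l-1}\mu_\alpha(S)$ occurs in $D$, by Lemma \ref{string}. Repeating this, we see that $T_0\mu_\alpha(S)$ occurs.

Choose a monomial $X^c$ in the non-frozen variables such that $X^cD$ is a polynomial. One of its constituents is a monomial divisible by $f_1$, which has a word beginning with $0$. This word is a shuffle of a word of $X^c$ and a word of $D$, and $X^c$ does not contain the letter $0$. This proves (1). The proof of (2) is the same, with $c_{l+1}$ and $f_{n+1}$ in place of $c_l$ and $f_1$.
\end{proof}

\section{Hardness of distinction}\label{s_hard}

\subsection{The quiver of an exact cover problem}
Let $\mathcal A$ be a family of three-element subsets of $\{1,\dots,m\}$, such that each element lies in at least one and at most three of them. An \emph{exact cover} is a subfamily which partitions $\{1,\dots,m\}$. Deciding whether there is one is NP-complete \cite[Problem SP2]{GJ}.

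\subsubsection{}
Let $\Gamma$ be the quiver with sinks $u_0,\dots,u_m$ and $z_{jA}$, sources $v_1,\dots,v_m$ and $y_{jA}$, and single arrows
\[
u_{j-1}\longleftarrow y_{jA}\longrightarrow z_{jA}\longleftarrow v_j\longrightarrow u_j\qquad(j\in A\in\mathcal A).
\]
Thus $u_{j-1}$ is joined to $v_j$ by one \emph{branch} $\{y_{jA},z_{jA}\}$ for each set $A$ containing $j$. Every cycle of $\Gamma$ runs through two branches with the same $j$.

Let $Q$ be obtained from $\Gamma$ by adding vertices $t_A$ for $A\in\mathcal A$, a vertex $t_\infty$, and the arrows
\[
t_\infty\to u_m,\qquad y_{jA}\rightrightarrows t_A,\qquad t_{A'}\rightrightarrows z_{jA}\quad(j\in A\cap A',\ A'\neq A).
\]
Put $\kappa=u_0$. Proposition \ref{embed} applies to $(Q,\kappa)$, with $b$ independent of $\mathcal A$. Fix the seed that it provides. Let $\alpha$ be equal to $2$ on $\Gamma$ and to $1$ on the other vertices, and put
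\[
B_{\mathcal A}=B(\alpha).
\]
By \S\ref{setup}, $B_{\mathcal A}\in\cB$. Its degree is that of $\prod(X'_w)^{\alpha_w}$, which is polynomial in $m$. Its multisegment can be computed in polynomial time: transport its $g$-vector to the initial seed by Theorem \ref{cat}(3), and apply \S\ref{gtom}.

\subsubsection{}\label{active}
Let $S\in\cS(\alpha)$. Call a vertex $w$ of $\Gamma$ \emph{active} if $S_w=1$. By Lemma \ref{support}(3),
\begin{equation}\label{switch}
y_{jA}\text{ active}\ \Longrightarrow\ S_{t_A}=1,\qquad
z_{jA}\text{ active}\ \Longrightarrow\ S_{t_{A'}}=0\ \text{ for }j\in A'\neq A .
\end{equation}
By Lemma \ref{support}(2), an inactive neighbour in $\Gamma$ of an active source has $S=2$, and an inactive neighbour in $\Gamma$ of an active sink has $S=0$. So \eqref{expo} gives, for each active $w\neq u_m$,
\begin{equation}\label{leaf}
\epsilon_w(S)=-2+\#\{\text{active neighbours of }w\text{ in }\Gamma\}.
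\end{equation}

\subsection{The length of $\rho_0\times B_{\mathcal A}$}

\begin{theorem}\label{length}
The representation $\rho_0\times B_{\mathcal A}$ has length two if and only if $\mathcal A$ has no exact cover.
\end{theorem}

\begin{proof}
Write $B=B_{\mathcal A}$, and let $i$ be as in \S\ref{setup}.

\subsubsection{}
Suppose that there is no exact cover, and that the length exceeds two. By Proposition \ref{two} there is a constituent $D$ all of whose words have pattern $101$. None of these words begins or ends with $0$. By Lemma \ref{ends}, every monomial of $D$ is $T_i\mu_\alpha(S)$ with $S\in\cS(\alpha)$ and $S_\kappa=1$.

For such an $S$, let $\Gamma_S$ be the connected component of $\kappa$ in the subgraph of $\Gamma$ on the active vertices. If both vertices of a branch $\{y_{jA},z_{jA}\}$ are active, then by \eqref{switch}, $A$ is the only set containing $j$ with $S_{t_A}=1$. So for each $j$ there is at most one such branch, and $\Gamma_S$ is a tree. Moreover $u_m\notin\Gamma_S$. Otherwise there would be such a branch for every $j$, and the sets $A$ with $S_{t_A}=1$ would form an exact cover.

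Choose a monomial $T_i\mu_\alpha(S)$ of $D$ for which $\Gamma_S$ is as small as possible. If $\Gamma_S\neq\{\kappa\}$, it has a leaf $w\neq\kappa$. By \eqref{leaf}, $X_w$ has exponent $-1$ in our monomial. By Lemma \ref{string}, one of the monomials $T_i\mu_\alpha(S\pm\one_w)$ occurs in $D$. Its tree is $\Gamma_S\setminus\{w\}$, contrary to the choice of $S$.

Hence $\Gamma_S=\{\kappa\}$, and $\epsilon_\kappa(S)=-2$. The variable $X_\kappa=d_i$ has exponent $1$ in $T_i$, so it has exponent $-1$ in our monomial. By Lemma \ref{string}, $D$ has a monomial with $S_\kappa\neq1$. This is a contradiction.

\subsubsection{}
Conversely, let $\mathcal A_0$ be an exact cover. Let $P$ be the path from $u_m$ to $u_0$ in $\Gamma$ which uses the branches $\{y_{jA},z_{jA}\}$ with $A\in\mathcal A_0$.

\begin{claim}\label{c1}
There is an $S\in\cS(\alpha)$ which is equal to $1$ on $P$ and at $t_\infty$.
\end{claim}

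We start from $0\in\cS(\alpha)$, and change one coordinate at a time, using \eqref{expo} and Lemma \ref{string}. At each sink of $\Gamma$ the exponent is $-2$, so we can raise all these coordinates to $2$. Then the exponent is $-1$ at $t_\infty$ and at each $t_A$. We raise to $1$ the coordinates at $t_\infty$ and at the $t_A$ with $A\in\mathcal A_0$.

Now go along $P$, starting at $u_m$, and suppose that all the vertices before $w$ have been given the value $1$. In \eqref{expo}, the preceding vertex (or $t_\infty$, if $w=u_m$) contributes $1$. The other neighbours of $w$ in $\Gamma$ are sources with value $0$ or sinks with value $2$, and contribute nothing. The vertices $t_A$ contribute nothing, because $\mathcal A_0$ is an exact cover. So the exponent at $w$ is $-1$. The value at $w$ is $0$ or $2$, and Lemma \ref{string} allows us to change it to $1$. This proves the claim.

\subsubsection{}
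Write $\alpha=\beta^1+\beta^2+\beta^3$, where $\beta^1$ is the characteristic function of $P\cup\{t_\infty\}$ and $\beta^2$ is that of $P$. Then $\beta^3$ vanishes on $P\cup\{t_\infty\}$. Fix $S$ as in Claim \ref{c1}.

\begin{claim}\label{c2}
If $S=S^1+S^2+S^3$ with $S^r\in\cS(\beta^r)$, then $S^1_\kappa=1$ and $S^2_\kappa=0$.
\end{claim}

We have $S^1_{t_\infty}=1$, so $S^1_{u_m}=1$ by Lemma \ref{support}(2). By the same lemma, both $S^1$ and $S^2$ are non-decreasing along each arrow of $P$. Their sum is constant on $P$, so both are constant there. The claim follows.

\subsubsection{}
Put $B_r=B(\beta^r)$. By \S\ref{setup}, $B_1$ and $B_2$ contain the letter $1$ once, and $B_3$ does not contain it. By Lemma \ref{support}(1), $B$ is a constituent of $B_1\times B_2\times B_3$. The monomial $\mu=T_i\mu_\alpha(S)$ occurs in $\rho_0\times B$. We show that it occurs neither in $B^+$ nor in $B^-$, so that there is a third constituent.

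In the notation of \S\ref{one1}, $B_1\times B_2^{01}\times B_3$ has no word of pattern $110$. So $B^+$ is a constituent of $B_1\times B_2^{10}\times B_3$. If $\mu$ occurred in $B^+$, then by Claim \ref{c2} a monomial $T_i\mu_{\beta^2}(S^2)$ with $S^2_\kappa=0$ would occur in $B_2^{10}$. By Lemma \ref{ends}(1), some word of $B_2^{10}$ would begin with $0$, which is impossible.

Likewise, $B^-$ is a constituent of $B_1^{01}\times B_2\times B_3$. If $\mu$ occurred in $B^-$, then a monomial $T_i\mu_{\beta^1}(S^1)$ with $S^1_\kappa=1=\beta^1_\kappa$ would occur in $B_1^{01}$. By Lemma \ref{ends}(2), some word of $B_1^{01}$ would end with $0$, which is again impossible.
\end{proof}

\subsection{Consequences for distinction and base change}
Put $\pi_{\mathcal A}=\pi(B_{\mathcal A})$. Its letters lie between $1-n$ and $n$. Let $\delta=L([-n,n+1])$ and $\pi'_{\mathcal A}=\delta\times\pi_{\mathcal A}$. The latter is irreducible, because $[-n,n+1]$ contains every segment of $\pi_{\mathcal A}$.

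\begin{theorem}\label{main}
The representations $\pi_{\mathcal A}$ and $\pi'_{\mathcal A}$ are rigid and invariant under $*$. Their degrees are polynomial in $m$. Their multisegments do not depend on $E/F$, and can be computed from $\mathcal A$ in polynomial time. The representation $\pi_{\mathcal A}$ lies in the images of both base change maps. The following are equivalent:
\begin{enumerate}
\item $\mathcal A$ has no exact cover;
\item $\pi_{\mathcal A}$ is distinguished;
\item at least one of $\pi'_{\mathcal A}$ and $\chi\pi'_{\mathcal A}$ is distinguished.
\end{enumerate}
\end{theorem}

\begin{proof}
If $B_{\mathcal A}=L(\fmm)$, then $\pi_{\mathcal A}=L(\fmm+\fmm^*)$. This gives the first three assertions. The parameter of $\pi_{\mathcal A}$ has the form $\phi\oplus\phi^*$. It is therefore conjugate self-dual of both parities, and lies in both images \cite[Remark 4.6 and Lemma 4.7]{GMM}. The equivalence of (1) and (2) follows from Theorems \ref{crit} and \ref{length}.

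The representation $\delta$ is distinguished and $\chi\delta$ is not \cite[Theorem 6.5]{GMM}. A product of distinguished representations is distinguished, so (2) implies (3).

Conversely, let $\eta\in\{1,\chi\}$, and suppose that $\eta\delta\times\eta\pi_{\mathcal A}$ is distinguished. By the geometric lemma (see \cite{O} or \cite[\S7.1]{GMM}), there are constituents $\delta_1\otimes\delta_2$ and $\pi_1\otimes\pi_2$ of Jacquet modules of $\delta$ and $\pi_{\mathcal A}$ such that $\delta_2\cong\pi_1^*$, and such that $\eta\delta_1$ and $\eta\pi_2$ are distinguished. The segment of $\delta_1$ is not empty, since the letter $n+1$ does not appear in $\pi_{\mathcal A}$. It contains an end of $[-n,n+1]$ and is invariant under $*$. Hence $\delta_1=\delta$ and $\pi_2=\pi_{\mathcal A}$. It follows that $\eta=1$ and that $\pi_{\mathcal A}$ is distinguished.
\end{proof}

Since the exact cover problem is NP-complete, Theorem \ref{main_int} follows.

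\end{document}
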